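\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\EC}{E_{\mathcal C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: #2}}

\title{A short proof of decay with small regularity loss for waves outside a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blue and Soffer proved that the conformal charge of a wave outside a Schwarzschild black hole stays bounded if the data have $\varepsilon$ additional angular derivatives, and they deduced a global space-time $L^4$ estimate. They also treated linear waves and small semi-linear waves on a class of warped products. We give a short, elementary proof of all these results. The phase space analysis is replaced by one inequality for the equation $y''+Qy=0$. Its proof uses three integrations by parts and Gronwall's inequality, and it needs no analysis of turning points. For linear waves, only a logarithm of the angular derivative is lost.
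\end{abstract}

\section{Introduction}

Outside a Schwarzschild black hole of mass $M$, space-time carries the metric
\[
ds^2=-(1-2M/r)\,dt^2+(1-2M/r)^{-1}dr^2+r^2d\omega^2,\qquad t\in\R,\quad r>2M,\quad \omega\in S^2 .
\]
Light rays can circle forever on the photon sphere $r=3M$. Waves of large angular momentum can follow them for a long time, and trapping of this kind forces a loss of regularity in decay estimates \cite{Ralston}. The orbits are unstable, so the loss should be small.

One measure of decay is the conformal charge $\EC$, a weighted version of the energy $E$ which goes back to Morawetz \cite{M61}. Both are defined in section \ref{sEnergy}. While $\EC$ is bounded, the local energy decays like $t^{-2}$. Blue and Sterbenz \cite{BSt} and Dafermos and Rodnianski \cite{DR} bounded $\EC$ at the cost of whole powers of the angular derivative $L=(1-\Delta_\omega)^{1/2}$. Blue and Soffer \cite{BS} lowered the cost to $L^\varepsilon$, using the phase space observables of \cite{BS3} and a time dependent observable cut off to the light cone. We prove their results in the following slightly stronger form. Put
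\[
\eta_\varepsilon=\EC[\phi](0)+E[L^\varepsilon\phi](0),\qquad
\eta_{\log}=\EC[\phi](0)+E[(1+\log L)\phi](0),
\]
so that $\eta_{\log}\le C_\varepsilon\eta_\varepsilon$ for every $\varepsilon>0$. The only further condition on the data is that $\phi(0)$ be square integrable in the coordinates of section \ref{sSetup}.

\begin{proposition}\label{pSchw}
Let $\Box\tilde\phi=0$ on the Schwarzschild exterior, and let $\phi=r\tilde\phi$. Then\footnote{The square in the second estimate is dictated by homogeneity. It appears in section 8.1 of \cite{BS}, although not in the introduction there.}
\begin{equation}\label{eMain}
\sup_{t\in\R}\EC[\phi](t)\le C\eta_{\log},\qquad
\int|\tilde\phi|^4\,d^4\mathrm{vol}\le C\eta_{\log}^2 .
\end{equation}
\end{proposition}

The same trapping occurs on a Riemannian warped product $\R\times\W$ with metric $dx^2+r(x)^2d\omega^2$, where $\W$ is a closed surface and $r$ has a single, nondegenerate minimum.

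\begin{proposition}\label{pWarp}
On a warped product satisfying conditions \ref{cPos}--\ref{cTrap} of section \ref{sSetup}, the estimates \eqref{eMain} hold for solutions of $\tilde\phi_{tt}-\Delta\tilde\phi=0$, with $\phi=r\tilde\phi$. Suppose also that $8/3<p\le3$, that condition \ref{cNL} holds, and that $\varepsilon>0$. Then solutions of
\[
\tilde\phi_{tt}-\Delta\tilde\phi+|\tilde\phi|^{p-1}\tilde\phi=0
\]
with $\eta_\varepsilon$ sufficiently small satisfy \eqref{eMain} with $\eta_\varepsilon$ in place of $\eta_{\log}$.
\end{proposition}

The difficulty is to control the space-time integral of $|L\phi|^2$ near the trapped set, where the usual Morawetz estimate degenerates. Short proofs of the degenerate estimate are known \cite{HMV}. Removing the degeneracy at a small cost has taken more work. The closest argument to ours is that of Marzuola, Metcalfe, Tataru and Tohaneanu \cite{MMTT}, who obtained a logarithmic loss. They start from the degenerate estimate, separate variables, and study the resulting ordinary differential equation by WKB approximation where it is oscillatory, by energy estimates where it is elliptic, and by an Airy type analysis in between. Their result is finer than we need. Logarithmic bounds at unstable equilibria and orbits have also been proved microlocally \cite{CP,BZ,Christianson}, and the one dimensional problem can be reduced to Weber's equation \cite{CPS}.

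We borrow from \cite{MMTT} the reduction to an equation $y''+Qy=0$ (see also \cite{ABN}). The main simplification is in what follows it, lemma \ref{lODE}. We enclose the top of the potential, together with any turning points, in one interval. There, exact identities bound the solution by its values at the two ends, whatever the sign of $Q$. Outside the interval, $Q$ is comparable to a parabola, and Gronwall's inequality suffices. No pseudodifferential operator, commutator expansion or special function is used, and low and high frequencies are treated together. To pass from local decay to the conformal charge, we use finite speed of propagation on geometrically growing time intervals, an idea from \cite{DR}. This removes the time dependent observable. The Sobolev estimate and the use of the fractional chain rule in the nonlinear problem are adapted from \cite{BS}.

Section \ref{sSetup} lists the hypotheses, and sections \ref{sEnergy} and \ref{sWeighted} contain the conformal identity and the weighted inequalities. The degenerate estimate is proved in section \ref{sLocal}, and the degeneracy is removed in section \ref{sAngular}. Section \ref{sTemporal} bounds the conformal charge and completes the proofs. Apart from textbook facts, such as Sobolev embeddings and the solvability of the Cauchy problem, the only result we quote is the fractional chain rule. It is needed only for the nonlinear equation.

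\section{Setup}\label{sSetup}

Let $\W$ be a closed Riemannian surface, and let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_\omega$ on $\W$. We study real solutions $\phi(t,x,\omega)$ on $\R\times\R\times\W$ of
\begin{equation}\label{eWave}
\phi_{tt}-\phi_{xx}+V\phi-V_L\Delta_\omega\phi=G,\qquad G=-f|\phi|^{p-1}\phi,
\end{equation}
where $8/3<p\le3$. The linear equation is the case $f=0$. Spatial integrals and norms refer to $d\mu=dx\,d\omega$, and $\|\cdot\|$ is the $L^2$ norm. We assume the following.
\begin{enumerate}
\item\label{cPos} $V$ and $V_L$ are smooth, nonnegative functions of $x$.
\item\label{cPeak} Each $V_l=V+\lambda_lV_L$ has exactly one critical point $\alpha_l$, a nondegenerate maximum. The same is true of $V_L$, with critical point $\alpha_\infty$, and $\alpha_l\to\alpha_\infty$.
\item\label{cTrap} $2V+xV'\le0$ and $2V_L+xV_L'\le0$ for large $|x|$.
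\item\label{cNL} $f$ is a smooth function of $x$ with $0\le f\le CV_L^{(p-1)/2}$, and $2f+xf'\le0$ for large $|x|$.
\end{enumerate}
These follow from conditions 1--4 and 7--9 of \cite{BS}. The remaining two conditions there, which restrict $V_L'/V_L$, will not be needed.

\medskip\noindent{\bf The geometric equations.}
On a warped product, the substitution $\phi=r\tilde\phi$ gives \eqref{eWave} with $V=r''/r$, $V_L=r^{-2}$, and $f=0$ or $f=r^{1-p}$. On the Schwarzschild exterior, let $x$ be the tortoise coordinate, given by $dr/dx=1-2M/r$ and $r(0)=3M$. The same substitution gives \eqref{eWave} with
\[
V=\frac{2M}{r^3}\Big(1-\frac{2M}r\Big),\qquad V_L=\frac1{r^2}\Big(1-\frac{2M}r\Big),\qquad f=0 .
\]
In this case
\[
\frac{dV_l}{dr}=-\frac2{r^5}\big[\lambda_lr(r-3M)+M(3r-8M)\big],\qquad \frac{dV_L}{dr}=-\frac{2(r-3M)}{r^4}.
\]
The bracket has just one positive root. It is simple, lies in $[8M/3,3M)$, and tends to $3M$. This gives condition \ref{cPeak}. Also
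\[
2+\frac{xV'}V=2-\frac{x(3r-8M)}{r^2},\qquad 2+\frac{xV_L'}{V_L}=2-\frac{2x(r-3M)}{r^2}.
\]
Both are negative for large $|x|$, because $r\to2M$ as $x\to-\infty$ and $x=r+2M\log r+O(1)$ as $x\to+\infty$. This gives condition \ref{cTrap}. In both geometries,
\begin{equation}\label{eVol}
|\tilde\phi|^4\,d^4\mathrm{vol}=V_L\,\phi^4\,d\mu\,dt .
\end{equation}

\medskip\noindent{\bf Harmonics.}
Expand $\phi$ in an orthonormal basis of eigenfunctions on $\W$. The $l$th coefficient $u(t,x)$ solves
\begin{equation}\label{eMode}
u_{tt}-u_{xx}+V_lu=G_l,
\end{equation}
and $L$ acts on it as multiplication by $m=(1+\lambda_l)^{1/2}$. We write $\lesssim$ and $\simeq$ for inequality and comparability up to constants independent of $l$, of time, and of the solution.

A zero of $V$ or $V_L$ would be a minimum, so both are strictly positive. By condition \ref{cTrap}, $x^2V_L$ is eventually nonincreasing in $|x|$, so $V_L\lesssim(1+|x|)^{-2}$. On each bounded interval,
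\begin{equation}\label{eUniform}
V_l\simeq m^2,\qquad -(x-\alpha_l)V_l'\simeq m^2(x-\alpha_l)^2,\qquad |V_l''|\lesssim m^2 .
\end{equation}
For the middle estimate, note that the functions
\[
-\frac{V_l'(x)}{m^2(x-\alpha_l)}=-\int_0^1m^{-2}V_l''\big(\alpha_l+\theta(x-\alpha_l)\big)\,d\theta
\]
are continuous and positive, and converge locally uniformly to the positive function $-V_L'(x)/(x-\alpha_\infty)$.

\medskip\noindent{\bf Regularity.}
On compact sets the nonlinearity is locally Lipschitz from $H^1$ to $L^2$, and it is defocusing. The standard theory \cite{Segal}, with finite speed of propagation, gives global solutions which depend continuously on data in $H^1_{\rm loc}\times L^2_{\rm loc}$. For $C_c^\infty$ data, $(\phi,\phi_t)$ is continuous in $H^2\times H^1$ and compactly supported in space. We compute with such solutions.

This suffices. Data with $\phi(0)\in L^2$ and $\eta_\varepsilon$ or $\eta_{\log}$ finite can be approximated in that norm by $C_c^\infty$ data: cut off at $|x|\simeq\rho$, keep finitely many harmonics, and mollify. The terms containing the derivative of the cutoff vanish as $\rho\to\infty$, by $\phi(0)\in L^2$ and lemma \ref{lHardy} below. The final estimates pass to the limit by Fatou's lemma. By time reversal, it also suffices to prove them for $t\ge0$.

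\section{Energy and conformal charge}\label{sEnergy}

For a function $\psi(t,x,\omega)$, define the densities
\[
e[\psi]=\frac12\int_\W\big(\psi_t^2+\psi_x^2+V\psi^2+V_L|\nabla_\omega\psi|^2\big)\,d\omega,\qquad j[\psi]=\int_\W\psi_t\psi_x\,d\omega,
\]
and the energy and conformal charge
\[
E[\psi]=\int e\,dx,\qquad \EC[\psi]=\int\big((1+t^2+x^2)e+2tx\,j\big)\,dx .
\]
These are sums over harmonics, and we use the same notation for a single harmonic. Since $2|\psi_t\psi_x|\le\psi_t^2+\psi_x^2$,
\begin{equation}\label{eCoercive}
\int\big(1+(t-|x|)^2\big)e\,dx\le\EC,\qquad (1+t^2)\int V_L|\nabla_\omega\psi|^2d\mu\le2\EC .
\end{equation}
With \eqref{eUniform}, this gives, for each fixed $R$,
\begin{equation}\label{eLocal}
\int_{|x|\le R}\big(\psi_x^2+|L\psi|^2\big)d\mu\lesssim\int_{|x|\le R+3t/4}e\,dx\lesssim\min\big\{E,\,(1+t)^{-2}\EC\big\}.
\end{equation}

For a solution of \eqref{eWave}, the full conformal charge is
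\[
K(t)=\EC[\phi](t)+\frac1{p+1}\int(1+t^2+x^2)f|\phi|^{p+1}d\mu .
\]
To differentiate it, let $P=\int_\W\big(\frac12V\phi^2+\frac12V_L|\nabla_\omega\phi|^2+\frac{f}{p+1}|\phi|^{p+1}\big)d\omega$, and let $P_1$ be the same expression with coefficients $V',V_L',f'$. The full energy density $\bar e=\frac12\int_\W(\phi_t^2+\phi_x^2)\,d\omega+P$ satisfies
\[
\bar e_t=j_x,\qquad j_t=(\bar e-2P)_x+P_1 .
\]
Hence $E$ is conserved when $f=0$, and integration by parts gives $K'=2t\int(2P+xP_1)\,dx$. By conditions \ref{cTrap} and \ref{cNL}, there is an $R_0\ge1$ such that
\begin{equation}\label{eGrowth}
K'(t)\le Ct\int_{|x|\le R_0}\big(|L\phi|^2+f|\phi|^{p+1}\big)\,d\mu .
\end{equation}

\section{Three weighted estimates}\label{sWeighted}

The estimates in this section hold at a fixed time and do not use the equation. The first is a Hardy inequality, valid for any $\psi$ of finite energy. In the other two, $(\psi,\psi_t)\in H^1\times L^2$ has compact support.

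\begin{lemma}\label{lHardy}
For $1\le\rho\le\infty$, uniformly in $\rho$,
\[
\int_{|x|\le\rho}\frac{\psi^2}{(1+|x|)^2}\,d\mu\lesssim\int_{|x|\le\rho}e[\psi]\,dx .
\]
\end{lemma}
\begin{proof}
For each harmonic $u$, integration by parts gives
\[
\int_0^\rho\frac{u^2}{(1+x)^2}\le u(0)^2+2\int_0^\rho\frac{|uu_x|}{1+x}\le u(0)^2+\frac12\int_0^\rho\frac{u^2}{(1+x)^2}+2\int_0^\rho u_x^2
\]
for finite $\rho$, and similarly on $[-\rho,0]$. Finally, $u(0)^2\lesssim\int_{-1}^1(u^2+u_x^2)\lesssim\int_{-1}^1e[u]$.
\end{proof}

\begin{lemma}\label{lY}
Let $Y=\int V_L|L\psi|^2d\mu$. Then $\|\psi\|^2\lesssim\EC$ and $Y\lesssim\min\{E,(1+t)^{-2}\EC\}$.
\end{lemma}
\begin{proof}
For each harmonic,
\[
\int u^2\,dx=2t\,u(0)^2-2\int\sgn(x)\,(|x|-t)\,uu_x\,dx\lesssim\EC[u]+\|u\|\,\EC[u]^{1/2},
\]
by \eqref{eLocal} and \eqref{eCoercive}. This proves the first claim. Next, $Y=\int V_L(|\nabla_\omega\psi|^2+\psi^2)\,d\mu$. The gradient term obeys both bounds, by the definition of $E$ and \eqref{eCoercive}. As $V_L\lesssim(1+|x|)^{-2}$, lemma \ref{lHardy} bounds the other term by a multiple of $E$, and also by a multiple of
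\[
\int_{|x|\le1+3t/4}e\,dx+(1+t)^{-2}\|\psi\|^2\lesssim(1+t)^{-2}\EC.\qedhere
\]
\end{proof}

\begin{lemma}\label{lSobolev}
We have $\int V_L^2\psi^6d\mu\lesssim EY^2\lesssim E^3$. For $2\le q\le6$,
\begin{equation}\label{eLq}
\int V_L^{(q-2)/2}|\psi|^q\,d\mu\lesssim(1+t)^{2-q}\,\EC^{q/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=\int V_L^2\psi^6d\mu$, $n(x)=\int_\W\psi^4d\omega$, and $J=[\alpha_\infty,\alpha_\infty+1]$. Integrate $(V_Ln)'$ outwards from $\alpha_\infty$. Since $V_L$ decreases in both directions, and $n(\alpha_\infty)\le\int_J(n+|n'|)$, we get
\[
\sup_xV_Ln\lesssim\int_JV_Ln\,dx+\int V_L|n'|\,dx\lesssim\int V_L|\psi|^3\big(\mathbf 1_J|\psi|+|\psi_x|\big)d\mu\lesssim Z^{1/2}E^{1/2}.
\]
The embedding $W^{1,1}(\W)\subset L^2(\W)$, applied to $\psi^3$, gives $\int_\W\psi^6\lesssim n\int_\W|L\psi|^2$. Therefore $Z\lesssim Z^{1/2}E^{1/2}Y$, which is the first claim. By lemma \ref{lY}, $Z\lesssim(1+t)^{-4}\EC^3$. H\"older's inequality bounds the left side of \eqref{eLq} by $Z^\theta\|\psi\|^{2-2\theta}$ with $\theta=(q-2)/4$, and \eqref{eLq} follows.
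\end{proof}

\section{Local decay}\label{sLocal}

In this section and the next, $u$ solves \eqref{eMode} with $G_l=0$ and has compactly supported data in $H^2\times H^1$. We move the origin so that $\alpha_l=0$. The $\alpha_l$ are bounded, so this affects only the constants in \eqref{eUniform} and in the Hardy inequality on $\R$.

The following is the degenerate Morawetz estimate \cite{M68}. Centring the multiplier at the peak of $V_l$ is the method of \cite{LS,BS1}. An exponential weight keeps the computation short.

\begin{lemma}\label{lMorawetz}
For each fixed $R\ge1$,
\[
\int_\R\int_{-2R}^{2R}\big(u_x^2+m^2x^2u^2+u^2\big)\,dx\,dt\lesssim E[u].
\]
\end{lemma}
\begin{proof}
For $0<b\le1$, put
\[
g(x)=\int_0^xe^{-2b|\xi|}d\xi,\qquad\gamma=g\partial_x+\tfrac12g',\qquad w=e^{-b|x|}u .
\]
The operator $\gamma$ is antisymmetric, and $g'u_x^2+\frac12g''uu_x=w_x^2+b\sgn(x)ww_x$. Hence
\begin{equation}\label{eMorawetz}
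-\frac d{dt}\langle u_t,\gamma u\rangle=\int\Big(g'u_x^2+\frac12g''uu_x-\frac12gV_l'u^2\Big)dx
=\int\Big(w_x^2-\frac12gV_l'u^2\Big)dx-b\,w(0)^2 .
\end{equation}
We have $-gV_l'\ge0$ everywhere, and $g(x)/x\ge e^{-4R}$ for $|x|\le2R$. By \eqref{eUniform}, the last integral is therefore at least $cS$, where
\[
S=\int_{-2R}^{2R}(w_x^2+m^2x^2w^2)\,dx
\]
and $c>0$ does not depend on $b$ or $l$. At some point of $[R,2R]$ we have $w^2\le S$, so $w^2\le(2+8R)S$ throughout $[-2R,2R]$. Fix $b$ with $b(2+8R)\le c/2$. Then \eqref{eMorawetz} is at least $cS/2$, and $S$ controls the inner integral in the lemma. Now integrate in time. Lemma \ref{lHardy} gives $|\langle u_t,\gamma u\rangle|\lesssim E[u]$, and $E[u]$ is conserved.
\end{proof}

\section{Angular refinement}\label{sAngular}

We now trade the factor $x^2$ in lemma \ref{lMorawetz} for a logarithm. In the next lemma, nothing is assumed about the size or the sign of $Q(0)$.

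\begin{lemma}\label{lODE}
Let $m,R\ge1$. Let $Q\in C^2[-2R,2R]$ be real, with $xQ'\simeq m^2x^2$ and $|Q''|\lesssim m^2$. Every solution of $y''+Qy=0$ satisfies
\[
m^2\int_{-R}^R|y|^2dx\lesssim(1+\log m)\int_{-2R}^{2R}\big(|y'|^2+m^2x^2|y|^2\big)dx .
\]
The constant depends only on $R$ and on the constants in the hypotheses.
\end{lemma}
\begin{proof}
We may take $y$ real. Write
\[
h=y'^2+m^2x^2y^2,\qquad D=\int_{-2R}^{2R}h\,dx,\qquad z=Q(0).
\]
The hypothesis on $Q'$ gives $Q-z\simeq m^2x^2$. We can therefore fix a constant $B\ge1$ so that $Q\simeq m^2x^2$ wherever $m^2x^2\ge B^2|z|$. Choose $\rho\in[R,2R]$ with $h(\rho)+h(-\rho)\le D$, and put
\[
s=\min\big\{\rho,\ Bm^{-1}(|z|+m)^{1/2}\big\}.
\]
Then
\begin{equation}\label{eScale}
ms^2\ge1,\qquad m^2s^2\lesssim|z|+m .
\end{equation}

\step{1}{The region $s\le|x|\le\rho$.} We claim that here
\begin{equation}\label{eOuter}
h(x)\lesssim|x|\,D .
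\end{equation}
This is clear if $s=\rho$. Otherwise $Q\simeq m^2x^2$ in the region, and we use the classical Liouville--Green, or Ermakov--Lewis, energy \cite{Olver,Lewis}
\[
I=(y/a)^2+(ay'-a'y)^2,\qquad a=Q^{-1/4}.
\]
The bounds on $Q$, $Q'$ and $Q''$ give $|aa'|\lesssim(mx^2)^{-1}\le1$ and $|aa''|\lesssim(m|x|^3)^{-1}$. By the first of these,
\[
I\simeq(y/a)^2+(ay')^2\simeq\frac{h}{m|x|}.
\]
The equation gives $I'=-2a''y\,(ay'-a'y)$, so $|I'|\le|aa''|\,I$. Since $\int_s^\infty(mx^3)^{-1}dx\le\frac12$, Gronwall's inequality gives $I(x)\lesssim I(\rho)+I(-\rho)\lesssim D/m$. This is \eqref{eOuter}. As $s\ge m^{-1/2}$, it follows that
\begin{equation}\label{eLog}
m^2\int_{s\le|x|\le\rho}y^2\,dx\le\int_{s\le|x|\le\rho}\frac{h}{x^2}\,dx\lesssim D\log\frac\rho s\lesssim(1+\log m)D .
\end{equation}

\step{2}{The region $|x|\le s$.} At $x=\pm s$, \eqref{eScale} and \eqref{eOuter} give
\begin{equation}\label{eEnds}
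|yy'|+msy^2\lesssim\frac h{ms}\le sh\lesssim s^2D .
\end{equation}
We first show that $\int_{-s}^sh\lesssim s^2D$. This is clear if $s=\rho$. Otherwise, integrate the virial identity
\[
\big(x(y'^2+Qy^2)+yy'\big)'=2y'^2+xQ'y^2\simeq h
\]
over $[-s,s]$, and use $Q(\pm s)\simeq m^2s^2$ and \eqref{eEnds}. Next integrate the two identities
\[
zy^2=y'^2-(Q-z)y^2-(yy')',\qquad my^2=-2mxyy'+(mxy^2)'
\]
over $[-s,s]$. Each right side is $O(h)$ plus a derivative whose boundary terms appear in \eqref{eEnds}. Taking absolute values and adding, we find
\[
(|z|+m)\int_{-s}^sy^2\,dx\lesssim s^2D .
\]
By \eqref{eScale}, $m^2\int_{-s}^sy^2\lesssim D$. Together with \eqref{eLog}, this proves the lemma.
\end{proof}

\begin{proposition}\label{pLog}
For each fixed $R\ge1$,
\[
\int_\R\int_{-R}^Rm^2u^2\,dx\,dt\lesssim(1+\log m)\,E[u].
\]
\end{proposition}
\begin{proof}
By lemma \ref{lMorawetz}, $u\in L^2(\R_t;H^1(-2R,2R))$, so we may take its Fourier transform in $t$ with no cutoff. Testing against a countable dense set of functions of $x$ shows that, for almost every $\sigma$, the function $y=\hat u(\sigma,\cdot)$ solves $y''+(\sigma^2-V_l)y=0$ weakly, and hence classically. By \eqref{eUniform}, lemma \ref{lODE} applies to $Q=\sigma^2-V_l$, uniformly in $\sigma$ and $l$. Integrate its conclusion in $\sigma$, and use Plancherel's theorem and lemma \ref{lMorawetz}.
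\end{proof}

Since $R$ is arbitrary, the proposition also holds in the original coordinate $x$, to which we now return.

\section{Temporal refinement}\label{sTemporal}

It remains to pay for the factor $t$ in \eqref{eGrowth}. Only energy from well inside the light cone at time $\tau$ can reach $|x|\le R_0$ by time $5\tau/4$, and that energy is $O(\tau^{-2}\EC)$.

\begin{lemma}\label{lSlab}
Let $u$ be a harmonic of a solution of \eqref{eWave}. For $4R_0\le\tau\le t\le5\tau/4$,
\[
\int_\tau^t\int_{-R_0}^{R_0}m^2u^2\,dx\,dt'\lesssim(1+\log m)\Big(\tau^{-2}\EC[u](\tau)+\tau\int_\tau^t\|G_l\|^2dt'\Big).
\]
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(-\frac34,\frac34)$ equal to $1$ on $[-\frac12,\frac12]$. Let $v$ solve \eqref{eMode} with the same source $G_l$ and with data $\chi(x/\tau)(u,u_t)$ at time $\tau$. By finite speed of propagation, $v=u$ on the region of integration. By lemma \ref{lHardy} and \eqref{eLocal},
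\[
E[v](\tau)\lesssim\int_{|x|\le3\tau/4}\big(e[u]+\tau^{-2}u^2\big)dx\lesssim\tau^{-2}\EC[u](\tau).
\]
Duhamel's formula, Minkowski's inequality and proposition \ref{pLog} give
\[
\|mv\|_{L^2([\tau,t]\times[-R_0,R_0])}\lesssim(1+\log m)^{1/2}\Big(E[v](\tau)^{1/2}+\int_\tau^t\|G_l\|\,dt'\Big).
\]
Square this and apply the Cauchy--Schwarz inequality.
\end{proof}

We can now bound the conformal charge, beginning with the linear equation.

\begin{proposition}\label{pLinear}
Assume conditions \ref{cPos}--\ref{cTrap}. If $\phi$ solves \eqref{eWave} with $f=0$, then $\EC[\phi](t)\lesssim\eta_{\log}$ for all $t$.
\end{proposition}
\begin{proof}
It is enough to treat one harmonic $u$, so that $K=\EC[u]$. Let $\tau_k=4R_0(1+\log m)(5/4)^k$. By \eqref{eGrowth} and \eqref{eLocal}, $K'\le CtE[u]$. Therefore
\[
K(t)\le K(0)+C(1+\log m)^2E[u]\qquad\text{for }0\le t\le\tau_0 .
\]
For $\tau_k\le t\le\tau_{k+1}$, \eqref{eGrowth} and lemma \ref{lSlab} give
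\[
K(t)\le\Big(1+C\,\frac{1+\log m}{\tau_k}\Big)K(\tau_k)\le\big(1+C(4/5)^k\big)K(\tau_k).
\]
The product of these factors converges and does not depend on $m$.
\end{proof}

For the nonlinear equation we use the fractional chain rule of Christ and Weinstein \cite{CW}, in the form given in \cite[Chapter 2, Proposition 5.1]{Taylor}: for $0<\varepsilon<1$,
\begin{equation}\label{eChain}
\big\|L^\varepsilon(|v|^{p-1}v)\big\|_{L^2(\W)}\lesssim\big\||v|^{p-1}\big\|_{L^3(\W)}\,\|L^\varepsilon v\|_{L^6(\W)} .
\end{equation}
It is stated there for Bessel potential spaces on $\R^n$, and it passes to $\W$ by a partition of unity.

\begin{proposition}\label{pNonlinear}
Assume conditions \ref{cPos}--\ref{cNL}, and let $8/3<p\le3$ and $\varepsilon>0$. If $\phi$ solves \eqref{eWave} and $\eta_\varepsilon$ is sufficiently small, then $\EC[\phi](t)\le K(t)\lesssim\eta_\varepsilon$ for all $t$.
\end{proposition}
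\begin{proof}
Since $\eta_\varepsilon$ increases with $\varepsilon$, we may assume $\varepsilon<1$. Write $\eta=\eta_\varepsilon\le1$.

\step{1}{The initial charge.} Let $\langle x\rangle=(1+x^2)^{1/2}$. At $t=0$, lemma \ref{lY} gives $E[\langle x\rangle\phi]\lesssim\EC[\phi]+\|\phi\|^2\lesssim\eta$. Put $\theta=(p-1)/4$, so that $6\theta\ge2$. By condition \ref{cNL}, H\"older's inequality and lemma \ref{lSobolev},
\[
\int\langle x\rangle^2f|\phi|^{p+1}d\mu\lesssim\Big(\int V_L^2\big(\langle x\rangle\phi\big)^6d\mu\Big)^\theta\|\phi\|^{2-2\theta}\lesssim\eta^{(p+1)/2}.
\]
Thus $K(0)\lesssim\eta$. Now suppose that $K_*=\sup_{[0,T]}K\le1$. We will show that $K_*\lesssim\eta$, uniformly in $T$. For small $\eta$, the proposition then follows from the continuity of $K$.

\step{2}{The source and the angular regularity.} By condition \ref{cNL} and \eqref{eLq} with $q=2p$,
\begin{equation}\label{eSource}
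\|G\|^2\lesssim(1+t)^{2-2p}K_* .
\end{equation}
Next use \eqref{eChain} and H\"older's inequality in $x$, followed by \eqref{eLq} with $q=3(p-1)$ and the first part of lemma \ref{lSobolev}. This gives
\[
\|L^\varepsilon G\|\lesssim\big\|fV_L^{-1/3}|\phi|^{p-1}\big\|_{L^3}\,\big\|V_L^{1/3}L^\varepsilon\phi\big\|_{L^6}\lesssim(1+t)^{5/3-p}\,E[L^\varepsilon\phi]^{1/2}.
\]
The coefficient is integrable because $p>8/3$. The energy inequality $E[L^\varepsilon\phi](t)^{1/2}\le\eta^{1/2}+\int_0^t\|L^\varepsilon G\|\,dt'$ and Gronwall's inequality now yield
\begin{equation}\label{ePersist}
E[L^\varepsilon\phi]\lesssim\eta\qquad\text{on }[0,T].
\end{equation}

\step{3}{Closing the estimate.} Let $4R_0\le\tau\le t\le\min\{5\tau/4,T\}$, and integrate \eqref{eGrowth} over $[\tau,t]$. By lemma \ref{lSlab} and \eqref{eSource}, the harmonics of $L\phi$ with $m\le\tau^{2/\varepsilon}$ contribute at most
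\[
C\,(\tau^{-1}+\tau^{5-2p})(\log\tau)\,K_* .
\]
By \eqref{ePersist}, the other harmonics of $\phi$ have total energy $O(\tau^{-4}\eta)$. By \eqref{eLocal}, they contribute $O(\tau^{-2}\eta)$. Sobolev embedding on $[-R_0,R_0]\times\W$ and \eqref{eLocal} give $\int_{|x|\le R_0}|\phi|^{p+1}d\mu\lesssim\tau^{-p-1}K_*$, so the last term in \eqref{eGrowth} contributes $O(\tau^{1-p}K_*)$. Since $5-2p<-1/3$, altogether
\[
K(t)-K(\tau)\le C\tau^{-1/3}(K_*+\eta).
\]
We sum this over $\tau=(5/4)^k\tau_0$, where $\tau_0\ge4R_0$. For times before $\tau_0$ we use $K'\le CK$, which follows from \eqref{eGrowth}, \eqref{eLocal} and the same Sobolev embedding. The result is
\[
K_*\le Ce^{C\tau_0}\eta+C\tau_0^{-1/3}(K_*+\eta),
\]
with $C$ independent of $\tau_0$ and $T$. Fixing $\tau_0$ large gives $K_*\lesssim\eta$.
\end{proof}

\subsection{The space-time estimates}

\begin{proof}[Proof of propositions \ref{pSchw} and \ref{pWarp}]
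Section \ref{sSetup} puts each equation in the form \eqref{eWave}. Propositions \ref{pLinear} and \ref{pNonlinear} give the bounds on $\EC$. By \eqref{eVol}, and by \eqref{eLq} with $q=4$ in both time directions,
\[
\int|\tilde\phi|^4\,d^4\mathrm{vol}=\int_\R\int V_L\phi^4\,d\mu\,dt\lesssim\int_\R\frac{\EC[\phi](t)^2}{(1+|t|)^2}\,dt\lesssim\sup_t\EC[\phi](t)^2.\qedhere
\]
\end{proof}

The decay rates of \cite{BS} follow as well. By \eqref{eLocal} and \eqref{eCoercive}, the local energy and the angular part of the energy are $O(t^{-2})$. By \eqref{eLq}, $\int V_L^2\phi^6d\mu=O(t^{-4})$.

\end{document}
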